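\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\title[A sieve proof of Ore's theorem]{A sieve proof of Ore's theorem for cyclic subfactor planar algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{subfactor planar algebra; biprojection; Jones projection; distributive lattice}

\begin{document}

\begin{abstract}
This paper gives a short proof of a theorem of S. Palcoux: a cyclic subfactor planar algebra is w-cyclic. We show that the product of the complements $id-b$ of the maximal biprojections is nonzero; any minimal projection below this product is then a generator. The argument rests on the relation $e_Kae_K=E_K(a)e_K$ of the basic construction. It needs neither the coproduct nor the intermediate planar algebras, and with one more step of linear algebra it covers every distributive subfactor planar algebra.
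\end{abstract}

\maketitle

\section{Introduction}

The intermediate subfactors of an irreducible subfactor of finite Jones index \cite{jo2} behave in many ways like the subgroups of a finite group. In the planar algebra they appear as the biprojections \cite{bi}, while the minimal $2$-box projections play the role of the group elements. Now O. Ore \cite{or} recognized the finite cyclic groups by the distributivity of their subgroup lattice, and this led S. Palcoux to the following notions.

\begin{definition}[\cite{p0}]
A finite index irreducible subfactor planar algebra $\mathcal{P}$ is
\begin{itemize}
\item cyclic if its lattice of biprojections is distributive and each biprojection is normal (i.e. central, with a central Fourier transform);
\item w-cyclic if some minimal projection of $\mathcal{P}_{2,+}$ generates the identity biprojection.
\end{itemize}
\end{definition}

Our purpose is to give a simpler proof of the main theorem of \cite{p0}.

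\begin{theorem}[{\cite[Theorem 1.5]{p0}}] \label{intro1}
Every cyclic subfactor planar algebra is w-cyclic.
\end{theorem}

The original proof, published in \cite{p1}, only requires the biprojections to be central. Later, Palcoux removed this assumption too.

\begin{theorem}[{\cite[Theorem 1.2]{p2}}] \label{intro2}
If the biprojection lattice of a finite index irreducible subfactor planar algebra $\mathcal{P}$ is distributive, then $\mathcal{P}$ is w-cyclic.
\end{theorem}

Both proofs reduce to a boolean lattice and then apply an induction hypothesis to intermediate planar algebras. They therefore need the description of these planar algebras, lemmas carrying their generators back to $\mathcal{P}$, and Z. Liu's positivity theorem for the coproduct \cite{li}.

None of these tools is used here. We find the generators as one finds those of $\mathbb{Z}/m$, by sieving out the maximal subgroups. For $b_1,\dots,b_n$ the maximal biprojections, we prove that
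$$(id-b_n)\cdots(id-b_1)\neq 0.$$
Indeed, if the $k$-th factor were the first to kill the product, a one-line computation would give $b_1\wedge\dots\wedge b_{k-1}\le b_k$, which distributivity forbids. The complete proof of Theorem \ref{intro1} consists of Lemma \ref{lattice} and Section \ref{main}. Theorem \ref{intro2} follows in Section \ref{ext}, under a weaker assumption on the lattice.

Some ingredients have antecedents. For groups, the sieve is the classical argument on irredundant coverings by subgroups \cite{mc,bfs}, recalled in Section \ref{groups}. Lemma \ref{key} extends Jones' equality $\{e_K\}'\cap M=K$ \cite{jo2}; its nearest relative in the earlier proofs is \cite[Lemma 5.7]{p2}, obtained there from the positivity of the coproduct. For central biprojections, the product above is the projection $(\sum_i b_i)^{\perp}$ considered in \cite{p0}, and its trace is, up to the index, the Euler totient of \cite[Proposition 6.1]{p3}. In these two papers its nonvanishing is deduced from Ore's theorem for planar algebras. Our contribution is to prove the nonvanishing directly, with no commutation assumption, and to deduce the theorem from it.

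\tableofcontents

\section{Lattices and intervals of groups} \label{groups}

Our lattices have finite height, i.e. their chains have bounded length. The smallest and greatest elements are written $0$ and $1$, and an empty meet is $1$. A \emph{coatom} is an element maximal among those different from $1$. Every element other than $1$ lies below a coatom.

\begin{lemma} \label{lattice}
A distributive lattice of finite height has finitely many coatoms $b_1,\dots,b_n$, and they satisfy
\begin{equation} \label{S} \tag{S}
b_1\wedge\dots\wedge b_{k-1}\not\le b_k \qquad (1\le k\le n).
\end{equation}
\end{lemma}

\begin{proof}
For distinct coatoms $b_1,\dots,b_k$ we have
$$b_k\vee\bigwedge_{i<k}b_i=\bigwedge_{i<k}(b_k\vee b_i)=1\neq b_k,$$
so $\bigwedge_{i<k}b_i\not\le b_k$. The successive meets thus decrease strictly, and $k$ is at most the height.
\end{proof}

The group case is not needed later, but it is the model for Section \ref{main}.

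\begin{theorem}[{\cite[Theorem 7]{or}}] \label{ore}
If an interval $[H,G]$ of finite groups is distributive, then $G=\langle H,g\rangle$ for some $g\in G$.
\end{theorem}

\begin{proof}
Let $H_1,\dots,H_n$ be the coatoms of $[H,G]$, and let $X_k=G\setminus(H_1\cup\dots\cup H_k)$. Any $g\in X_n$ works. If $X_n$ is empty, take the least $k$ with $X_k=\emptyset$, so that $\emptyset\neq X_{k-1}\subseteq H_k$. Fix $g\in X_{k-1}$. For $a\in H_1\cap\dots\cap H_{k-1}$ we also have $ag\in X_{k-1}$, hence $a=(ag)g^{-1}\in H_k$. This contradicts \eqref{S}.
\end{proof}

\section{Subfactors and biprojections} \label{sub}

Let $\mathcal{P}$ be a finite index irreducible subfactor planar algebra. As in \cite{p0,p1,p2}, we view it as the standard invariant of a finite index inclusion of ${\rm II}_1$ factors $(N\subseteq M)$ with $N'\cap M=\mathbb{C}$; see \cite{po,jo4}. Let $M_1$ be the basic construction, acting on $L^2(M)$. It is a ${\rm II}_1$ factor containing $M$, and
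$$\mathcal{P}_{2,+}=N'\cap M_1$$
is a finite dimensional ${\rm C}^{\star}$-algebra, whose unit is written $id$. The trace-preserving conditional expectation $E_M:M_1\to M$ is an $M$-$M$-bimodule map.

For an intermediate subfactor $N\subseteq K\subseteq M$, let $E_K:M\to K$ be the trace-preserving conditional expectation, and let $e_K\in\mathcal{P}_{2,+}$ be the Jones projection of $L^2(M)$ onto $L^2(K)$. Then $e_K$ commutes with $K$, and
$$e_K\,a\,e_K=E_K(a)\,e_K \qquad (a\in M).$$
These basic facts can be found in \cite{jo2,js}.

\begin{theorem}[\cite{bi}]
The biprojections of $\mathcal{P}_{2,+}$ are exactly the Jones projections $e_K$ of the intermediate subfactors.
\end{theorem}

We have $e_K\le e_L$ if and only if $K\subseteq L$. By irreducibility, every von Neumann algebra between $N$ and $M$ is a factor. So the biprojections form a lattice, with $e_K\wedge e_L=e_{K\cap L}$. It has finite height because $\mathcal{P}_{2,+}$ is finite dimensional, and its coatoms are called the \emph{maximal} biprojections.

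\begin{definition}
The biprojection $\langle u\rangle$ generated by a projection $u\in\mathcal{P}_{2,+}$ is the smallest biprojection above $u$.
\end{definition}

Thus $\langle u\rangle=id$ if and only if $u$ lies below no maximal biprojection.

\section{Ore's theorem in the cyclic case} \label{main}

\begin{lemma} \label{key}
Let $K$ be an intermediate subfactor, and let $x\in\mathcal{P}_{2,+}$ be nonzero with $e_Kx=x$. Then every $a\in M$ commuting with $x$ belongs to $K$.
\end{lemma}

\begin{proof}
We compute
$$ax=xa=e_Kxa=e_Kax=e_Kae_Kx=E_K(a)x.$$
Multiplying on the right by $x^{\star}$ and applying $E_M$, we get
$$a\,E_M(xx^{\star})=E_K(a)\,E_M(xx^{\star}).$$
Now $E_M(xx^{\star})$ commutes with $N$ because $xx^{\star}$ does, so by irreducibility it is the scalar $tr(xx^{\star})>0$. Hence $a=E_K(a)\in K$.
\end{proof}

\begin{proposition} \label{sieve}
If $b_1,\dots,b_n$ are biprojections satisfying \eqref{S}, then
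$$(id-b_n)\cdots(id-b_1)\neq0.$$
\end{proposition}

\begin{proof}
Write $b_i=e_{K_i}$, and let $x_0=id$ and $x_k=(id-b_k)x_{k-1}$. If $x_n=0$, take the least $k$ with $x_k=0$, so that $b_kx_{k-1}=x_{k-1}\neq0$. Every element of $K_1\cap\dots\cap K_{k-1}$ (which is $M$ if $k=1$) commutes with $b_1,\dots,b_{k-1}$, hence with $x_{k-1}$, and so belongs to $K_k$ by Lemma \ref{key}. This contradicts \eqref{S}.
\end{proof}

Normal biprojections are central, so the next statement contains Theorem \ref{intro1}.

\begin{theorem} \label{cyclic}
Assume that the biprojection lattice is distributive and that every biprojection is central in $\mathcal{P}_{2,+}$. Then $\mathcal{P}$ is w-cyclic.
\end{theorem}

\begin{proof}
Let $b_1,\dots,b_n$ be the maximal biprojections. They commute, so $x=\prod_i(id-b_i)$ is a projection orthogonal to each of them. It is nonzero by Lemma \ref{lattice} and Proposition \ref{sieve}. A minimal projection $u\le x$ lies below no $b_i$, so $\langle u\rangle=id$.
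\end{proof}

\begin{remark}
This finds all the generators. For $u$ minimal and $b_i$ central, $ub_i$ is $0$ or $u$. So $\langle u\rangle=id$ if and only if $u\le x$.
\end{remark}

\section{Extensions to the distributive case and beyond} \label{ext}

Without centrality the product need not be a projection, but its nonvanishing is still enough. The final step below, avoiding finitely many subspaces, is also used in \cite{p0} and \cite[Proposition 5.1]{p2}.

\begin{theorem} \label{general}
If the maximal biprojections can be listed as $b_1,\dots,b_n$ in such a way that \eqref{S} holds, then $\mathcal{P}$ is w-cyclic.
\end{theorem}

\begin{proof}
The algebra $\mathcal{P}_{2,+}$ is a direct sum of matrix algebras. By Proposition \ref{sieve}, the product $(id-b_n)\cdots(id-b_1)$ is nonzero in some summand $End(V)$. So each $b_i$ acts on $V$ as the projection onto a proper subspace $V_i$. A complex vector space is not a finite union of proper subspaces, so there is a nonzero $v\in V$ outside every $V_i$. The projection $u\in End(V)$ onto $\mathbb{C}v$ is minimal in $\mathcal{P}_{2,+}$ and lies below no $b_i$, so $\langle u\rangle=id$.
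\end{proof}

Theorem \ref{intro2} follows by Lemma \ref{lattice}.

Condition \eqref{S} also holds for some non-distributive lattices. A lattice is \emph{top boolean} if the interval $[t,1]$ is boolean, for $t$ the meet of the coatoms. It is \emph{meet-semidistributive} if $a\wedge b=a\wedge b'$ implies $a\wedge(b\vee b')=a\wedge b$. The pentagon, for instance, has the second property and not the first. The top boolean case below is \cite[Theorem 5.9]{p2}.

\begin{corollary}
If the biprojection lattice is top boolean or meet-semidistributive, then $\mathcal{P}$ is w-cyclic.
\end{corollary}

\begin{proof}
We check the assumption of Theorem \ref{general}. In the first case, apply Lemma \ref{lattice} to $[t,1]$, which has the same coatoms as the whole lattice.

In the second case, fix a maximal chain $1=a_0>\dots>a_{\ell}=0$. For a coatom $b$, let $j(b)\ge1$ be the least $j$ with $a_j\le b$; for this $j$ we have $a_{j-1}\wedge b=a_j$. If two distinct coatoms $b,b'$ had the same $j$, then $a_{j-1}=a_{j-1}\wedge(b\vee b')=a_j$, which is false. So we can list the coatoms with $j(b_1)<\dots<j(b_n)$. Then $a_{j(b_k)-1}$ lies below $b_1,\dots,b_{k-1}$ and not below $b_k$, which gives \eqref{S}.
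\end{proof}

\section{Application to finite group theory}

The dual of Theorem \ref{ore} is derived from Theorem \ref{intro2} in \cite{p2}, and proved with induced representations in \cite{p4}. The sieve gives it directly in the group algebra. For normal subgroups, products like the one below are familiar central idempotents; see \cite{jlp}.

\begin{theorem}[\cite{p2,p4}]
If an interval $[H,G]$ of finite groups is distributive, then $H$ is the pointwise stabilizer of the fixed-point subspace $V^H$ for some irreducible complex representation $V$ of $G$.
\end{theorem}

\begin{proof}
Let $K_1,\dots,K_n$ be the minimal overgroups of $H$ in $G$. For a subgroup $K$, let $p_K=|K|^{-1}\sum_{g\in K}g\in\mathbb{C}G$. Let $y_0=p_H$ and $y_k=(p_H-p_{K_k})y_{k-1}$, and note that $p_Hy_k=y_k$.

If $y_n=0$, take the least $k$ with $y_k=0$. Then $p_{K_k}y_{k-1}=y_{k-1}\neq0$, so the support of $y_{k-1}$ contains a coset $K_kg$. This support lies in the subgroup $\langle H,K_1,\dots,K_{k-1}\rangle$, which therefore contains $K_k$. This contradicts Lemma \ref{lattice} for the reversed lattice.

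So $y_n\neq0$, and it acts as a nonzero operator on some irreducible representation $V$. Then $V^{K_i}\neq V^H$ for all $i$. The pointwise stabilizer of $V^H$ thus contains $H$ and no $K_i$, so it equals $H$.
\end{proof}

\end{document}
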